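# A short proof that Fuchsian groups surject onto almost all alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Higman's conjecture, first proved by Everitt: every finitely generated non-elementary Fuchsian group maps onto all but finitely many alternating groups. One argument covers all signatures, without coset diagrams, characters or computation. It also applies to every group that is virtually a non-abelian free group of finite rank or virtually a hyperbolic surface group.

## 1. Introduction

**Theorem 1.** *Every finitely generated non-elementary Fuchsian group $\Gamma$ surjects onto the alternating group $A_n$ for all sufficiently large $n$.*

### Previous proofs

Higman conjectured this in the 1960s. Conder [3, 4] proved it for the triangle groups $(2,3,r)$, $r\ge7$, using Higman's coset diagrams. Mushtaq–Rota, Mushtaq–Servatius and Everitt treated further families (see [7]).

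Everitt [7] proved the full theorem. He reduces it to several families of triangle groups and a finite list of other groups. He then constructs diagrams in ten cases, and relies on the earlier papers and on separate diagrams for several dozen exceptional groups.

Liebeck and Shalev [10] gave a proof that is uniform in the signature. They count homomorphisms $\Gamma\to S_n$ using estimates for the characters of $S_n$, and obtain a much stronger, probabilistic conclusion. They also treat non-orientable signatures.

### What is new

The proof below needs no reduction to triangle groups, no case analysis of the periods and no asymptotic counting. We take a virtually abelian quotient $E$ of $\Gamma$ and argue in three steps.

1. $\Gamma$ surjects onto the restricted wreath product $A_k\wr E$, for every $k\geq 5$.
2. As $\Gamma$ is finitely presented, it surjects onto a group defined by only finitely many of the commutation relations of $A_k\wr E$.
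3. That group acts on a disjoint union of $k$ suitable finite $E$-sets, with $A_k$ permuting one base point from each. The image visibly contains a 3-cycle, and it is primitive as soon as two of the sets have coprime sizes.

Section 5 extends the theorem to all virtually free and virtually surface groups that are finitely generated and of hyperbolic type. We do not recover the probabilistic results of [10].

Several ingredients are borrowed. Joining actions of coprime degrees and finishing with a theorem of Jordan goes back to Higman. Truncated presentations of wreath products go back to Baumslag [1], and step 2 is used by Cornulier–Kar [5] and Genevois–Tessera [9] to find free quotients of finite-index subgroups. The finite quotients in Lemma 3(b) are familiar from Macbeath's construction of Hurwitz groups. Shrinking supports by commutators is the usual technique for subdirect products of simple groups.

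### Facts used

The proof of Theorem 1 uses only the following textbook results.

* **Structure of Fuchsian groups** [11]. A finitely generated non-elementary Fuchsian group has a presentation
$$\Gamma=\Big\langle a_1,b_1,\dots,a_g,b_g,\ x_1,\dots,x_r,\ y_1,\dots,y_s\ \Big|\ x_i^{m_i},\ \prod x_i\prod y_j\prod[a_l,b_l]\Big\rangle,$$
with $s=0$ exactly when $\Gamma$ is cocompact. The number $\mu(\Gamma)=2g-2+s+\sum(1-1/m_i)$ is positive, and $\mu(H)=[\Gamma:H]\,\mu(\Gamma)$ for $H$ of finite index. There is a torsion-free normal subgroup of finite index.
* **Schur's splitting theorem.** An abelian normal subgroup of a finite group has a complement if its order and index are coprime.
* **Primes.** For each $r\geq1$ there are infinitely many primes $p\equiv1\pmod r$.
* **Jordan's theorem** [6, Theorem 3.3A]. A primitive subgroup of $S_n$ containing a 3-cycle contains $A_n$.

All actions are on the right, and $[k]=\{1,\dots,k\}$.

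## 2. A virtually abelian quotient

Fix a torsion-free normal subgroup $N$ of finite index $q$ in $\Gamma$. Since $\mu(N)>0$, it is a free group of rank at least 2 or a closed orientable surface group of genus at least 2. Let $N'$ be its commutator subgroup, and put
$$E=\Gamma/N',\qquad L=N/N'\cong\mathbb Z^d .$$
Then $L$ is normal of index $q$ in $E$. We write $L$ multiplicatively, and $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $E$.

**Lemma 2.**

*(a) There are a decomposition $L=L_1\times L_2$ with both factors non-trivial, and an epimorphism $N\to L_1*L_2$ whose composite with the natural map $L_1*L_2\to L$ is $\nu\mapsto\bar\nu$.*

*(b) No element of $E\setminus L$ centralizes $L$.*

*Proof.* (a) Divide a free basis of $N$, or the set of standard pairs $\{a_i,b_i\}$, into two non-empty parts. Let $L_1,L_2\le L$ be generated by the images of the two parts, and send each generator to its image in $L_1$ or $L_2$. In the surface case every $[a_i,b_i]$ goes to 1, so the relation is respected.

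(b) For $H$ of finite index in $\Gamma$, let $\beta(H)$ be the torsion-free rank of its abelianization. Put $\varepsilon=2$ if $\Gamma$ is cocompact and $\varepsilon=1$ otherwise. The presentation of $H$ gives
$$\mu(H)=\beta(H)-\varepsilon+\sum(1-1/m_i),$$
where the $m_i$ are the periods of $H$. In particular $\mu(N)=d-\varepsilon$.

Suppose $\bar\gamma$ centralizes $L$, and let $H=\langle N,\gamma\rangle$. Then $H/N'$ is abelian, so $\beta(H)\ge d$. Hence $\mu(H)\ge\mu(N)=[H:N]\,\mu(H)$, which forces $H=N$. ∎

Let $F\subseteq E\setminus\{1\}$ be finite. Call an $E$-set **$F$-good** if it is transitive and has a point fixed by no element of $F$.

**Lemma 3.** *For each such $F$ there are:*

*(a) an $F$-good $E$-set of size $qm$, for every sufficiently large integer $m$;*

*(b) an $F$-good $E$-set of size $p^d$ on which $E$ acts by even permutations, for every sufficiently large prime $p\equiv1\pmod{2q}$.*

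*Proof.* (a) Choose an epimorphism $\lambda:L\to\mathbb Z$ that vanishes at no element of the finite set $F\cap L$. For large $m$ the subgroup $\lambda^{-1}(m\mathbb Z)$ is disjoint from $F$. It has index $qm$ in $E$; take its coset space.

(b) Let $V=L/L^p\cong\mathbb F_p^{\,d}$. By Schur's theorem, $V$ has a complement $C$ of order $q$ in $E/L^p$. Identify the coset space of $C$ with $V$. Then $V$ acts on it by translations and $C$ acts linearly, by conjugation. So $E$ acts transitively by affine maps.

For large $p$, every $e\in F$ acts non-trivially. Indeed, if $e\in L$ then $e\notin L^p$ for large $p$. If $e\notin L$, its linear part is the reduction mod $p$ of a fixed integer matrix, which is not the identity by Lemma 2(b). Thus each $e\in F$ fixes at most $p^{d-1}$ points, and the action is $F$-good once also $p>|F|$.

Translations have odd order, so they are even. Let $c\in C$, and let $r$ be the length of one of its cycles, so that $r\mid q$. The set of non-zero vectors lying in $r$-cycles of $c$ is invariant under non-zero scalars. Its size is therefore divisible by $p-1$, and hence by $2r$. So $c$ has an even number of cycles of each length on $V\setminus\{0\}$, and is even. ∎

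## 3. Mapping onto a wreath product

Let $k\ge5$ and $A=A_k$. The restricted wreath product $A\wr E$ is the group of permutations $w$ of $E\times[k]$ of the form
$$(e,i)\,w=\big(e\bar w,\ i\cdot w(e)\big),$$
where $\bar w\in E$, the *labels* $w(e)$ lie in $A$, and the *support* $\operatorname{supp}w=\{e:w(e)\neq1\}$ is finite. Labels multiply by the rule $(vw)(e)=v(e)\,w(e\bar v)$.

**Proposition 4.** *The map $\Gamma\to E$ lifts to an epimorphism $\Gamma\to A\wr E$.*

*Proof.* The group $A$ has generators $a,b$ of coprime orders $|a|,|b|$, namely
$$\begin{aligned}a&=(1\,2\,\dots\,k),& b&=(3\,4\,\dots\,k)&&(k\text{ odd}),\\ a&=(1\,2)(3\,4\,\dots\,k),& b&=(2\,3\,\dots\,k)&&(k\text{ even}).\end{aligned}$$
Indeed, $ab^{-1}$ is a 3-cycle on $\{k,1,2\}$. Its conjugates by powers of $a$ (for odd $k$) or of $b$ (for even $k$) give 3-cycles on all the sets $\{i,i+1,i+2\}$ or all the sets $\{1,i,i+1\}$, and these generate $A$.

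**Step 1: a family of lifts.** Let $f:L\to A$ be a function equal to 1 outside a finite set. Let $x\in L_1$ and $y\in L_2$ act on $L\times[k]$ by
$$(l,i)\,x=(lx,\ i),\qquad (l,i)\,y=\big(ly,\ i\cdot f(l)^{-1}f(ly)\big).$$
These are actions of $L_1$ and of $L_2$. They define an action of $L_1*L_2$, and hence of $N$ by Lemma 2(a). Write it as $(l,i)\nu=(l\bar\nu,\ i\cdot\nu(l))$.

Now induce this action to $\Gamma$. Explicitly, let $T\ni1$ be a transversal of $N$ in $\Gamma$. Each element of $E$ is uniquely $l\bar\tau$ with $l\in L$ and $\tau\in T$. For $\gamma\in\Gamma$, write $\tau\gamma=\nu\tau'$ with $\nu\in N$ and $\tau'\in T$, and set
$$(l\bar\tau,i)\,\gamma=\big(l\bar\tau\bar\gamma,\ i\cdot\nu(l)\big).$$
This is an action of $\Gamma$ on $E\times[k]$ extending that of $N$ on $L\times[k]$. Each element has finite support, since $T$ is finite. So we have a homomorphism $\Gamma\to A\wr E$ lifting $\Gamma\to E$. We write $\gamma(e)$ and $\operatorname{supp}\gamma$ for the labels and support of the image of $\gamma$.

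**Step 2: the choice of $f$.** Fix non-trivial $x\in L_1$ and $y\in L_2$, and let $u\in N$ map to $xyx^{-1}y^{-1}\in L_1*L_2$. Then $u\in N'$, and
$$u(l)=f(lx)^{-1}f(lxy)\,f(ly)^{-1}f(l)\qquad(l\in L).\tag{1}$$
Likewise, for each $\tau\in T$, the label $u(l\bar\tau)=(\tau u\tau^{-1})(l)$ is a product of terms $f(lz)^{\pm1}$, with $z$ in a finite set $Z_\tau\subseteq L$ that depends on neither $l$ nor $f$. We take $Z_1=\{1,x,y,xy\}$ and put
$$D=\{z^{-1}\bar\tau:\ \tau\in T,\ z\in Z_\tau\}.$$
This finite set is independent of $f$. A value $f(h)$ occurs in the expression for $u(e)$ only if $e\in hD$.

There is $t\in L$ with
$$D\cap tD=\varnothing,\qquad D\cap tDt^{-1}\subseteq L.\tag{2}$$
To see this, note that by Lemma 2(b) each of the $q-1$ non-trivial elements of $E/L$ fixes a sublattice of $L$ of rank less than $d$. Pick $t_0\ne1$ in $L$ outside these sublattices. For each $e\in E$ the elements $t_0^{\,j}e$, $j\geq1$, are distinct. For $e\notin L$, so are the elements $t_0^{\,j}et_0^{-j}=(t_0et_0^{-1}e^{-1})^je$. As $D$ is finite, $t=t_0^{\,j}$ satisfies (2) for large $j$.

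Now define
$$f(1)=a,\qquad f(t)=b,\qquad f(l)=1\ \text{ otherwise}.$$
Since $D\cap tD=\varnothing$, the labels of $u$ are powers of $a$ on $D$, powers of $b$ on $tD$, and trivial elsewhere. For the same reason $t^{\pm1}\notin Z_1$, so (1) gives $u(1)=a$ and $u(t)=b$. As $\bar u=1$ and the orders of $a$ and $b$ are coprime,
$$1\in\operatorname{supp}u^{|b|}\subseteq D,\qquad t\in\operatorname{supp}u^{|a|}\subseteq tD.\tag{3}$$

**Step 3: all labels occur.** For each $e\in E$, the map $w\mapsto w(e)$ is a homomorphism $N'\to A$. For $w\in N'$ and $\gamma\in\Gamma$ we have
$$(\gamma w\gamma^{-1})(e)=\gamma(e)\,w(e\bar\gamma)\,\gamma(e)^{-1},\qquad\text{so}\qquad \operatorname{supp}(\gamma w\gamma^{-1})=(\operatorname{supp}w)\,\bar\gamma^{-1}.\tag{4}$$
Write $t=t_1t_2$ with $t_i\in L_i$, and let $\gamma\in N$ map to $t_1t_2\in L_1*L_2$. Then $\gamma(1)=f(t_1)^{-1}b$, so
$$(\gamma u\gamma^{-1})(1)=f(t_1)^{-1}\,b\,f(t_1)\in\{b,\ a^{-1}ba\}.$$
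Since also $u(1)=a$, the homomorphism $w\mapsto w(1)$ maps $N'$ onto $A$.

**Step 4: an element supported at one point.** Among the elements of $N'$ whose support contains 1, choose $w$ with support $P$ of least size. We claim that
$$v\in N',\ e\in\operatorname{supp}v\quad\Longrightarrow\quad Pe\subseteq\operatorname{supp}v.\tag{5}$$
By (4) we may assume $e=1$. As $A$ is non-abelian simple, some conjugate of $v(1)$ does not commute with $w(1)$. By Step 3 we may therefore conjugate $v$ within $N'$, which leaves its support unchanged, so that $[v(1),w(1)]\neq1$. Then
$$1\in\operatorname{supp}[v,w]\subseteq P\cap\operatorname{supp}v,$$
and the minimality of $P$ gives $P\subseteq\operatorname{supp}v$. This proves (5).

Taking $v=w$ in (5) gives $PP\subseteq P$, so $P$ is a finite subgroup of $E$. Applying (5) to the two elements in (3) gives $P\subseteq D$ and $Pt\subseteq tD$. By (2), $P\subseteq L$. But $L$ is torsion-free, so $P=\{1\}$.

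By Step 3 and the simplicity of $A$, the images of the $N'$-conjugates of $w$ generate the whole copy of $A$ at the coordinate 1. By (4), the image of $\Gamma$ contains the copy of $A$ at every coordinate. It also maps onto $E$, so it is $A\wr E$. ∎

## 4. Proof of Theorem 1

The group $A\wr E$ is the quotient of $A*E$ by the relations $[A,e^{-1}Ae]=1$ for all $e\in E\setminus\{1\}$. For $F\subseteq E\setminus\{1\}$, let $W_F$ be the quotient of $A*E$ by these relations for $e\in F$ only. The following lemma is standard (compare [5]).

**Lemma 5.** *For some finite $F$, the epimorphism $\Gamma\to A\wr E$ lifts to an epimorphism $\Gamma\to W_F$.*

*Proof.* Take a finite presentation of $\Gamma$, and lift the images of its generators to elements $g_1,\dots,g_j\in A*E$. Fix a finite generating set of $A*E$. In $A\wr E$, the $g_i$ satisfy the relators of $\Gamma$, and each generator of $A*E$ equals some word in the $g_i$. These finitely many equations follow from finitely many of the defining relations, so they hold in $W_F$ for some finite $F$. ∎

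It suffices to prove Theorem 1 for large $n$ in each residue class modulo $2q$. Fix a class, and choose $k\ge5$ such that $k-2$ lies in it. Let $A=A_k$, and take $F$ from Lemma 5. We show that $W_F$ surjects onto $A_n$ for every large $n\equiv k-2\pmod{2q}$.

**The action.** By Lemma 3(b), fix distinct primes $p_1,\dots,p_{k-2}\equiv1\pmod{2q}$ and $F$-good $E$-sets $X_1,\dots,X_{k-2}$, with $|X_i|=p_i^d$, on which $E$ acts by even permutations. For $n\equiv k-2\pmod{2q}$ there is an integer $m$ with
$$n=p_1^d+\dots+p_{k-2}^d+2qm .$$
If $n$ is large, Lemma 3(a) gives an $F$-good $E$-set of size $qm$. Let $X_{k-1}$ and $X_k$ be two copies of it. Then $E$ acts by even permutations on the $n$-element set
$$\Omega=X_1\sqcup\dots\sqcup X_k .$$

In each $X_i$ choose a *base point* $\omega_i$ fixed by no element of $F$. Let $A$ permute $\omega_1,\dots,\omega_k$ naturally and fix all other points of $\Omega$.

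For $e\in F$, the group $e^{-1}Ae$ moves only the points $\omega_ie$. None of these is a base point, since $\omega_ie\in X_i\setminus\{\omega_i\}$. So $A$ commutes with $e^{-1}Ae$, and we obtain a homomorphism $W_F\to\operatorname{Alt}(\Omega)$. Its image is transitive and contains a 3-cycle.

**Primitivity.** Let $B$ be a block with $\omega_1\in B$ and $|B|>1$. If $B$ contains a point that is not a base point, then $A$ fixes that point and so preserves $B$. Otherwise $B$ is a block for the primitive action of $A$ on the base points. In both cases $B$ contains every $\omega_i$.

The stabilizer of $B$ in $E$ therefore contains the stabilizers of $\omega_1$ and $\omega_2$. Its index divides both $p_1^d$ and $p_2^d$, so it is all of $E$. Thus $B$ is $E$-invariant and meets every $X_i$, which gives $B=\Omega$.

By Jordan's theorem, the image of $W_F$ is $\operatorname{Alt}(\Omega)\cong A_n$. Composing with the epimorphism $\Gamma\to W_F$ proves Theorem 1. ∎

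## 5. An extension

**Theorem 6.** *Suppose $\Gamma$ has a subgroup of finite index that is free of finite rank at least 2, or a closed orientable surface group of genus at least 2.*

*(a) $\Gamma$ surjects onto $A_n$ for all sufficiently large $n$.*

*(b) Suppose also that $\Gamma$ has no non-trivial finite normal subgroup, and let $S\subseteq\Gamma\setminus\{1\}$ be finite. Then for all sufficiently large $n$ there is an epimorphism $\Gamma\to A_n$ whose kernel is disjoint from $S$.*

Here we use further classical facts about such a free or surface group $N$. It is residually finite and has trivial centre. Also, the kernel of $\operatorname{Out}(N)\to\operatorname{Aut}(N/N')$ is torsion-free; see [2] for free groups and [8, Chapters 6 and 8] for surface groups.

*Proof.* (a) Choose a normal subgroup $N$ of finite index and of the stated kind. Its centralizer is normal and meets $N$ trivially, so it is finite. After factoring it out, we may assume that $\Gamma/N$ embeds in $\operatorname{Out}(N)$. Being finite, $\Gamma/N$ then acts faithfully on $N/N'$. So Lemma 2(b) holds, and Lemma 2(a) holds with the same proof. The rest of the argument used only Lemma 2 and the finite presentability of $\Gamma$.

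(b) Now the centralizer is already trivial, and we can choose $N$ disjoint from $S$. Let $\gamma\in S$, so that $\bar\gamma\notin L$. The point stabilizers of $X_k$ lie in $L$, so $\bar\gamma$ moves all $qm$ points of $X_k$.

The image of $\gamma$ in $W_F$ is a fixed word in elements of $A$ and $E$, whose $E$-letters have product $\bar\gamma$. If it has $r$ letters from $A$, it acts on $\Omega$ as $\bar\gamma$ does, except on at most $rk$ points. So it acts non-trivially once $qm>rk$. ∎

Theorem 6 covers finitely generated non-elementary discrete groups of isometries of the hyperbolic plane that contain reflections. It also covers amalgams $G_1*_HG_2$ of finite groups with $[G_1:H]\ge2$ and $[G_2:H]\ge3$; to my knowledge, that case was conjectured by Džambić and Jones and by Conder. For a Fuchsian group, let $S$ represent the finitely many conjugacy classes of non-trivial torsion elements. Part (b) then shows that the epimorphisms in Theorem 1 can be chosen with torsion-free kernel.
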